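\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\g{\mathfrak{g}}
\def\kk{\mathfrak{k}}
\def\pp{\mathfrak{p}}
\def\bG{\mathbf{G}}
\def\bK{\mathbf{K}}
\def\bS{\mathbf{S}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\R{\mathbb{R}}
\def\vac{|0\rangle}
\def\eps{\varepsilon}
\def\ch{\operatorname{ch}}

\begin{document}

\begin{center}
{\bf\LARGE Cylindrical Gravitational Waves}\medskip\\
{\bf\LARGE with Arbitrary Coset: Positive Norm}\medskip\\
{\bf\LARGE and an Einstein-Maxwell Anomaly}\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule
\begin{abstract}
\noindent
The Yangian quantization of cylindrical gravitational waves is extended to every noncompact coset $\bG/\bK$ whose group has a simple complexification. At a central charge determined by $\bK$, the Fock type representation is proved to have positive norm and positive energy. The coset constraint acquires an anomaly at order $\hbar^2$, which cancels exactly if the Killing forms of $\bK$ and $\bG$ are proportional on $\bK$. It cancels for pure gravity and for $E_{8(8)}/SO(16)$. For Einstein-Maxwell theory it cannot cancel, and the positive representation contains an additional chiral boson.
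\end{abstract}
\hrule
\vspace{1cm}

Gravity with two commuting Killing vectors is one of very few settings in which an interacting quantum theory of the metric can be written down exactly. An operator algebra alone does not yet make a physical model. Its states must have positive norm, and the classical constraints must survive quantization.

For waves with one polarization both points are clear, since the model is a free field \cite{Kuch}. For two polarizations, Korotkin and Samtleben \cite{KS1} quantized a complete set of conserved charges and proposed a Fock type representation. They expected the scheme to carry over to Einstein-Maxwell theory and supergravity. The algebra was then worked out for $SL(N,\R)/SO(N)$ \cite{KS2} and for $E_{8(8)}/SO(16)$ \cite{KNS}. In both cases the coset constraint fixes the central charge. Later work led to form factor equations \cite{NS} and to a quantum Geroch group \cite{PPR}. A Hilbert space representation obeying the reality conditions remained missing, as is pointed out in \cite{PPR}.

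In this letter we take up both questions for general cosets. We first compute the quantum correction to the coset constraint and list the models in which it can be cancelled. Einstein-Maxwell theory is not among them. We then prove positivity of the scalar product for every coset, whether anomalous or not. The proof uses a regularized model whose states can be counted exactly.

Let $\bG$ be a noncompact real Lie group whose Lie algebra has simple complexification $\g$. Let $\bK$ be a maximal compact subgroup and $\eta$ the Cartan involution, with eigenspaces $\g=\kk\oplus\pp$. Long roots have square length $2$, and $h$ is the dual Coxeter number. Cylindrical waves are governed by
\[
\partial_\rho(\rho\, g^{-1}\partial_\rho g)=\partial_\tau(\rho\, g^{-1}\partial_\tau g)\,,\qquad g\in\exp\pp\cap\bG\,.
\]
Pure gravity has $\bG=SL(2,\R)$, and Einstein-Maxwell theory has $\bG=SU(2,1)$. We use a matrix representation $V$ in which $\bK$ is unitary. The linear system yields charges $T_+(w)$, holomorphic in the upper half plane, and their complex conjugates $T_-(\bar w)$. They factorize the field on the axis \cite{KS2},
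\be\label{con}
M(w)=T_+(w)T_-^t(w)\,,\qquad M\,\eta(M)=1\,.
\ee
The second equation is the coset constraint. For $SL(N,\R)$ it says that $M$ is symmetric.

In the quantum theory $V$ is the first fundamental module of the Yangian $Y(\g)$. This is the defining representation of a classical algebra and the smallest one of an exceptional algebra, with $248+1$ for $E_8$. Let $R(s)=1-\Omega/s+O(s^{-2})$ be the universal $R$-matrix on $V\otimes V$, where $\Omega$ is the Casimir tensor. We take its resummation which is holomorphic for large ${\rm Re}\,s$ \cite{Drin}. Its scalar factor is fixed by the crossing relation and by $R\to1$. Put
\[
S(s)=\big(R(s)^{-1}\big)^{t_1}=1+\frac1s\sum_e\bar e\otimes e+O(s^{-2})\,,\qquad s=\frac{i(v-w)}{\hbar G}\,,
\]
where $e$ runs over an orthonormal basis of $\g$ and $G$ is Newton's constant. Write $S^\eta$ for $S$ with $\eta$ applied to one factor. The quantum algebra is
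\begin{align}
R(s)\,T_+^1(v)\,T_+^2(w)&=T_+^2(w)\,T_+^1(v)\,R(s)\,,\label{y1}\\
S^\eta(s+k)\,T_-^1(v)\,T_+^2(w)&=T_+^2(w)\,T_-^1(v)\,S(s)\,,\label{y2}
\end{align}
with $T_-^{ab}(\bar w)=T_+^{ab}(w)^\dagger$ and unit quantum determinant. The determinant conditions leave no freedom for a scalar factor in \eqref{y2}. A common shift of the two arguments in \eqref{y2} can be absorbed in $w$. The only parameter is therefore the real central charge $k$, and we set $\kappa=k+h$.

If $V$ is real or quaternionic for $\bG$, we may identify $\bar V$ with $V$. The antipode shifts the spectral parameter by $h/2$, so that
\be\label{shift}
S^\eta(s)=R(s+h/2)\,.
\ee
For $k+h/2=-1$ the relations then become those of \cite{KS2,KNS}, up to conventions.

As in \cite{KS1}, the vacuum obeys $T_-(v)\vac=\vac$, and states are created by $T_+$. Repeated use of \eqref{y2} gives
\be\label{ker}
\langle0|\,T_-^1\cdots T_-^m\;T_+^{1'}\cdots T_+^{n'}\vac=(\bS^\eta)^{-1}\,\bS\,.
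\ee
Here $\bS$ and $\bS^\eta$ are the ordered products of $S(s_{ij})$ and $S^\eta(s_{ij}+k)$ over the vertices of an $m\times n$ lattice. By the cabling identities, they are universal $R$-matrices evaluated on tensor products of $V$. Hence \eqref{y1} and the determinant conditions produce null states only. If \eqref{ker} is positive semidefinite, the mutually adjoint operators $T_\pm$ preserve the null states and act on the quotient. Positivity of \eqref{ker} is thus all that is needed for a Hilbert space representation.

{\it The anomaly.}
Decompose $\kk=\bigoplus\kk_r$ into simple and abelian factors. Define $h_r$ by requiring the Killing form of $\kk_r$ to be $2h_r$ times the normalized form of $\g$. For an abelian factor $h_r=0$. For a simple factor with embedding index $I_r$ one has $h_r=h^\vee(\kk_r)/I_r$.

We shall use the following expansion twice. Let $S=1+\sigma+\sigma_2+\dots$ and $S'=S+\sigma'+\dots$ be invariant under $\eta\otimes\eta$, with $\sigma$ of first order and $\sigma_2,\sigma'$ of second order. Split $\sigma=\sigma_\kk+\sigma_\pp$ so that $\sigma^\eta=\sigma_\kk-\sigma_\pp$. Through second order,
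\[
(S^\eta)^{-1}S'=1+2\sigma_\pp+(\sigma_2-\sigma_2^\eta)-2\sigma_\kk\sigma_\pp+2\sigma_\pp^2+\sigma'\,.
\]
The part which is even under $\eta$ in each factor is
\be\label{even}
1+2\sigma_\pp^2+\sigma'_{\rm even}\,.
\ee

Now let $C(w)$ be any quantum version of a component of \eqref{con}. By this we mean a normal ordered polynomial in $T_\pm(w)$ and their derivatives, with $\hbar$-dependent coefficients, whose classical limit is a function of $M(w)$ that vanishes on $\exp\pp$. Let its differential at $M=1$ be $y\in\kk_r$. The function ${\rm tr}\,y(M\eta(M)-1)$, suitably normalized, is an example.

The state $C\vac$ is created by a matrix coefficient $\varphi$ of a tensor product of copies of $V$. The $\eta$-even and $\eta$-odd parts of $\varphi$ create orthogonal states. Thus $C\vac$ can vanish only if the even part does, and we keep that part. Since the classical function vanishes on $\exp\pp$, we have modulo $\hbar$
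\[
\varphi(1)=\varphi(e)=0\,,\qquad\varphi(ee')=\tfrac12\,(y,[e,e'])\qquad\mbox{for }e,e'\in\pp\,.
\]
Apply \eqref{even} to $S(s+k)$ and $S'=S(s)$. Then $\sigma'=k\,s^{-2}\sum\bar e\otimes e$, which contributes $k|y|^2/s^2$. The term $2\sigma_\pp^2$ contributes
\[
\frac1{2s^2}\sum_{e,e'\in\pp}|(y,[e,e'])|^2=\frac1{2s^2}\,{\rm tr}_\pp\,({\rm ad}\,y\;{\rm ad}\,y^\dagger)=\frac{h-h_r}{s^2}\,|y|^2\,.
\]
The $\hbar$-corrections to $\varphi$ enter at this order only through the expectation value $\langle C\rangle$. We obtain
\be\label{anom}
\langle C(\bar v)^\dagger\,C(w)\rangle-|\langle C\rangle|^2=\frac{\kappa-h_r}{s^2}\,|y|^2+O(\hbar^3)\,.
\ee

For $v=\bar w$ the variable $s$ is positive. Positivity of the norm therefore requires
\[
\kappa\ \geq\ \kappa_0\equiv\max_r h_r\,.
\]
The constraint can hold only if $\kappa=h_r$ for {\it every} factor of $\kk$, and no choice of ordering or counterterm changes this. Going through Cartan's list, all $h_r$ agree precisely in the following cases:
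\be\label{list}
\begin{array}{c|ccccc}
\bG&SL(n,\R)&SU^*(2n)&SO(n,1)&SO(n,n)&Sp(n,n)\\
\kappa_0&n/2-1&n+1&n-2&n-2&n+1\\ \hline
\bG&E_{6(6)}&E_{6(-26)}&E_{7(7)}&E_{8(8)}&F_{4(-20)}\\
\kappa_0&5&9&8&14&7
\end{array}
\ee
Here $n\geq4$ for $SO(n,1)$ and $n\geq3$ for $SO(n,n)$. For $SL(n,\R)$ and $E_{8(8)}$ these values give $k+h/2=-1$, in agreement with \cite{KS2,KNS}. The compact duals of \eqref{list} are the known anomaly-free targets of flat space $\sigma$-models \cite{AFG}, which were found by an analysis of operator products.

For Einstein-Maxwell theory $\kk=\mathfrak{su}(2)\oplus\mathfrak u(1)$, so the $h_r$ are $2$ and $0$. No central charge is compatible with the constraint. The same holds for the scalar cosets of minimal five-dimensional supergravity, where $G_{2(2)}$ gives $2$ and $2/3$, and of half-maximal supergravity, where $SO(8,n)$ gives $6$ and $n-2$, unless $n=1$ or $8$.

{\it A regularized model.}
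We turn to positivity, and first assume that $\bG$ and $\bK$ have equal rank. Then $\eta$ acts on the root spaces by a character $\eps$ with values $\pm1$. Extend it to the affine algebra $\hat\g$ by $\eps(\delta)=1$. A root is called compact if $\eps=1$ on it. We assume
\be\label{adm}
\kappa>0\,,\qquad\ell_r\equiv I_r(\kappa-h_r)\in\{0,1,2,\dots\}\quad\mbox{for all simple }\kk_r\,.
\ee
The value $\kappa_0$ satisfies \eqref{adm} for every such group except $SL(2,\R)$, where $\kappa_0=0$. Indeed, $\kappa_0$ is an integer except for $Sp(2n,\R)$, where it is $n/2$ and $I_r=2$.

Let $\rho_\kk$ be the half sum of the positive roots of $\kk$, let $\Lambda_0$ be the basic weight, and let $\hat\rho$ be the Weyl vector of $\hat\g$. Put
\[
\nu=\rho_\kk+\kappa\Lambda_0\,,\qquad\lambda=\nu-\hat\rho\,.
\]
On the simple coroots of the affine algebras $\hat\kk_r$, the weight $\nu$ takes the values $1$ and $\ell_r+1$. Hence
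\be\label{dom}
(\nu,\delta)>0\,,\quad(\nu,\beta^\vee)\in\{1,2,\dots\}\ \ \mbox{for all positive compact real roots }\beta\,.
\ee

The regulator makes $w$ periodic and replaces the Yangian by $U=U_q(\hat\g)$, with $q=e^t>1$. We use the following standard facts \cite{Lus,Dam}. The subalgebras $U^\pm$ have their classical graded dimensions. The universal $R$-matrix has the form $\cR=\cP q^{H}$, where $\cP\in U^+\hat\otimes\,U^-$ and $H$ is the canonical Cartan tensor. It obeys $\cR^{*\otimes*}=\cR_{21}$ for the compact $*$-structure, and
\[
\cR=1+2t\Big(\tfrac12H+\sum_ae_a\otimes f_a\Big)+O(t^2)\,.
\]
The $e_a$ are orthonormal root vectors with positive roots $\beta_a$, and $f_a=e_a^*$. We choose each of them in the loop space of $\pp$ or of a single $\kk_r$.

Choose a character $\zeta$ with $\zeta^2=\eps$. Consider the Verma module of highest weight $\lambda$, twisted so that the Cartan generator of a root $\alpha$ acts on weight $\mu$ by $\zeta(\alpha)q^{(\mu,\alpha)}$. After absorbing the phase $\zeta(\alpha_i)$ in $E_i$, its generators obey
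\be\label{EF}
[E_i,F_j]=\delta_{ij}\,\frac{K_i-\eps(\alpha_i)K_i^{-1}}{q_i-q_i^{-1}}\,,\qquad K_i=q^{(\mu,\alpha_i)}\,,
\ee
where $q_i=q^{(\alpha_i,\alpha_i)/2}$. In finite type these algebras were studied by De Commer \cite{DeC}, who treated unitarity in special cases. The relations are real. The module therefore has a hermitean form with $\langle0|0\rangle=1$, for which $F_i^\dagger$ is the compact conjugate of $F_i$, written in terms of the new $E_i$ and $K_i$. The quotient by its null states is the irreducible module $L(\eps,\nu)$.

We pass to $L$-operators as in \cite{RS}. Label the auxiliary space by $1$ and the module by $0$. Let $X=\zeta q^\lambda$ act diagonally in the auxiliary space, and set $T=\cR_{10}X^{-1}$. The term of weight $\beta$ in $\cR_{01}$ appears in $T^\dagger$ with the phase $\zeta(\beta)^{-1}$, and in $X^{-1}\cR_{01}$ with the phase $\zeta(\beta)$. Thus $T^\dagger=\eps\,X^{-1}\cR_{01}\,\eps^{-1}$. Let $\bar T$ be the transpose of $T^\dagger$. The Yang-Baxter equations $\cR_{12}\cR_{10}\cR_{20}=\cR_{20}\cR_{10}\cR_{12}$ and $\cR_{01}\cR_{21}\cR_{20}=\cR_{20}\cR_{21}\cR_{01}$ give
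\be\label{reg}
\cR\,T^1T^2=T^2T^1\,\cR\,,\qquad S_q^\eta\,\bar T^1T^2=T^2\bar T^1\,S_q^\lambda\,,\qquad\bar T\vac=\vac\,.
\ee
Here $S_q=\cR_{21}^{\,t_1}$, and $S^\lambda_q$ is obtained by multiplying its term of weight $\beta$ by $q^{2(\lambda,\beta)}$.

We shall show that the rank of the form at each weight does not depend on $q$, and then find its signature near $q=1$. Deformation arguments of this type are familiar from unitary representation theory \cite{Vog}.

{\it Counting the states.}
In this step $(\eps,\nu)$ is any pair satisfying \eqref{dom}. Let $\Delta=\prod_a(1-e^{-\beta_a})$ and
\[
N(\eps,\nu)\equiv e^{\hat\rho}\Delta\,\ch L(\eps,\nu)=\sum_\mu n_\mu e^\mu\,.
\]
Then $n_\nu=1$, and every $\mu$ which occurs lies in $\nu-Q_+$, where $Q_+$ is the positive root cone. On the weight $\lambda-\beta$, the quantum Casimir operator \cite[Ch.~6]{Lus} is a scalar of modulus $q^{\pm(|\nu|^2-|\nu-\beta|^2)}$. On primitive vectors it equals $1$. As in \cite[Prop.~9.8]{Kac}, it follows that
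\be\label{cas}
n_\mu\neq0\quad\Longrightarrow\quad|\mu|^2=|\nu|^2\,.
\ee

The simple reflections act by
\be\label{refl}
s_iN(\eps,\nu)=\begin{cases}-N(\eps,\nu)&\mbox{if $\alpha_i$ is compact,}\\ N(s_i\eps,s_i\nu)&\mbox{otherwise.}\end{cases}
\ee
In the first case \eqref{dom} makes $F_i$ locally nilpotent on $L=L(\eps,\nu)$, so $\ch L$ is invariant. For the second case we use Arkhipov's twisting construction, see \cite{And}. For a weight vector $u$ with $E_iu=0$, the relation \eqref{EF} gives
\be\label{one}
E_iF_i^nu=[n]_{q_i}\,F_i^{n-1}\,\frac{q_i^{1-n}K_i+q_i^{n-1}K_i^{-1}}{q_i-q_i^{-1}}\;u\,.
\ee
The coefficient vanishes only for $n=0$. Hence $L=\bigoplus_{n\geq0}F_i^n\ker E_i$, and $\ch L=\chi/(1-e^{-\alpha_i})$ with $\chi=\ch\ker E_i$. The same decomposition of the Verma module shows that the weights of $\chi$ differ from $\lambda$ by sums of negative roots other than $-\alpha_i$.

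The powers of $F_i$ satisfy the Ore condition, so we may form the module $L[F_i^{-1}]/L$. It is irreducible. To see this, let $P$ be a submodule of $L[F_i^{-1}]$ strictly containing $L$. It contains $F_i^{-1}u$ for some nonzero weight vector $u\in\ker E_i$. By \eqref{one} with negative $n$, it contains all $F_i^{-n}u$. By the Ore condition, $\bigcap_nF_i^nP$ is a submodule. It contains $u$ and hence all of $L$, so $P=L[F_i^{-1}]$.

Twist this quotient by Lusztig's automorphism of $U$ associated with $s_i$ \cite[Ch.~37]{Lus}. The result is an irreducible module with sign character $s_i\eps$ and character $e^{-\alpha_i}(s_i\chi)/(1-e^{-\alpha_i})$. Its highest weight is $s_i\nu-\hat\rho$, so it is $L(s_i\eps,s_i\nu)$. Multiplying by $e^{\hat\rho}\Delta$ proves \eqref{refl}.

Let $W^1$ be the set of Weyl group elements that keep all positive compact roots positive. A reduced word for $w\in W^1$ meets only the second case of \eqref{refl}. Thus $wN(\eps,\nu)=N(w\eps,w\nu)$, and the new pair again satisfies \eqref{dom}. Each simple root of the compact system is made simple for $\hat\g$ by some $w\in W^1$, as one sees by choosing an alcove adjacent to its wall on the dominant side. The first case of \eqref{refl} then shows that $N$ is antisymmetric under the group $W_\kk$ generated by the compact reflections.

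It remains to find the weights $\mu$ with $n_\mu\neq0$ that are strictly dominant for $W_\kk$. Since $\nu+\mu$ has positive level, some $w$ makes it dominant for $\hat\g$. Every such $w$ lies in $W^1$, and therefore $\beta=w(\nu-\mu)\in Q_+$. By \eqref{cas}, $\beta$ is orthogonal to $w(\nu+\mu)$. It is thus a sum of simple roots whose reflections fix $w(\nu+\mu)$. These reflections generate a finite group. Replace $w$ by $w_0w$, with $w_0$ the longest element of this group. Then also $w_0\beta\in Q_+$, which forces $\beta=0$. We conclude that
\be\label{num}
N(\eps,\nu)=\sum_{w\in W_\kk}{\rm sgn}(w)\,e^{w\nu}\qquad\mbox{for every }q>1\,.
\ee
This is an analogue of the Kac-Wakimoto formula \cite{KW}.

For our weight $\nu$, compare \eqref{num} with the Weyl-Kac formula for the $\hat\kk_r$. The result is
\be\label{char}
\ch L=e^\lambda\prod_{a\ \rm noncompact}\big(1-e^{-\beta_a}\big)^{-1}\;\prod_r\chi_r\,.
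\ee
Here $\chi_r$ is the character of the integrable vacuum module of $\hat\kk_r$ at level $\ell_r$, with leading term $1$. For an abelian factor it is the character of one chiral boson.

{\it The signature.}
The Gram matrix at each weight is meromorphic in $t$, so near $t=0$ we may calculate with power series. Modulo $t$, the entries of $T=\cP\,e^{t(\mu-\lambda)}$ are functions on the Borel group of $\hat\g$. As coordinates we take $t(\mu-\lambda)$ and the coefficients $x_a$ of $e_a$ in $\log\cP$. Lift the latter to homogeneous linear functionals $\varphi_a$ on $U^+$, so that $x_a=\varphi_a(\cP)=2tf_a+O(t^2)$. By the Poincar\'e-Birkhoff-Witt theorem, every entry of $T$ is a power series in these coordinates and $t$.

Since $\cR\equiv1$ modulo $t$, the relations \eqref{reg} express all commutators as $t$ times normal ordered power series. If $\sigma$ is the first order term of $S_q$, then
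\[
[\bar T^1,T^2]=\big(\bar T^1T^2\sigma-\sigma\bar T^1T^2\big)+2\sigma_\pp\bar T^1T^2+O(t^2)\,.
\]
The first term, like $[T^1,T^2]$, is the same as in the untwisted algebra. It has no constant part, and its linear part is $2t$ times the Lie bracket of $\hat\g$. The second term contributes the constant $4t\delta_{ab}$ to $[x_a^\dagger,x_b]$ for noncompact $a,b$. For compact $a,b$ it is at least quadratic in the noncompact coordinates.

Assign degree $1$ to the noncompact coordinates, and degree $2$ to the other coordinates and to $t$. These remarks and $\eta$-parity show that the degree of a commutator is at least the sum of the degrees of its entries. Define
\[
p_a=\frac{x_a}{2\sqrt t}\quad(a\mbox{ noncompact})\,,\qquad c_a=\frac{x_a}{2t}\quad(a\mbox{ compact})\,.
\]
These operators and their adjoints preserve the span of the monomials in $p_a,c_a$ applied to $\vac$, with power series in $\sqrt t$ as coefficients. We may therefore set $t=0$.

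In this limit the $p_a$ are canonical oscillators, $[p_a^\dagger,p_b]=\delta_{ab}$. Let $c$ be any of $c_a$, $c_a^\dagger$ or $\mu-\lambda$. Its commutator with an oscillator is linear in the oscillators. The commutator $[c,c']$ is the Lie bracket of $\hat\kk$, plus a quadratic expression in the oscillators, plus a constant.

For each $c$ there is a normal ordered quadratic expression $Q(c)$ having the same commutators with the oscillators. The difference $j=c-Q(c)$ commutes with them. So does $[j,j']$, which therefore has no quadratic part. The limiting space is thus the product of a Fock space with a module generated from $\vac$ by the $j_a$. The $j$ obey the relations of $\hat\kk$ up to constants. By the grading, these occur only in $[j_a^\dagger,j_b]$ with $\beta_a=\beta_b$.

We compute the constants from \eqref{even}, now with $\sigma'=4t^2\sum(\lambda,\beta_a)\,\bar e_a\otimes e_a$. For noncompact $e,e'$ we have $\varphi_a(ee')=\frac12[e,e']_a$, the subscript denoting the coefficient of $e_a$. This is antisymmetric in $e,e'$, whereas the functional belonging to a product of two noncompact coordinates is symmetric. Hence $c_a\vac$ is orthogonal to the states with two oscillators, and $j_a\vac=c_a\vac$. For $\beta_a=\beta_b=\beta$ we get
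\[
\langle0|j_a^\dagger j_b\vac=(\lambda,\beta)\,\delta_{ab}+\frac12\sum_{e,e'\ \rm noncompact}\overline{[e,e']_a}\;[e,e']_b\,.
\]
By \cite[Lemma 11.6]{Kac}, the same sum over all pairs of positive root vectors equals $\big(2(\hat\rho,\beta)-|\beta|^2\big)\delta_{ab}$. For $e_a$ in $\hat\kk_r$, the sum over compact pairs is given by this formula with $\hat\rho$ replaced by $\rho_\kk+h_r\Lambda_0$. Mixed pairs do not contribute. For $\beta=\alpha+n\delta$ this leaves
\[
\langle0|j_a^\dagger j_b\vac=(\nu-\rho_\kk-h_r\Lambda_0,\beta)\,\delta_{ab}=n\,(\kappa-h_r)\,\delta_{ab}\,.
\]

The $j$ are therefore currents of level $\ell_r$ acting on their vacuum. For an abelian factor they are oscillators with positive norm. By \eqref{adm} and the unitarity of integrable modules \cite[Thm.~11.7]{Kac}, the limiting form is positive semidefinite. Its rank at each weight is the coefficient in \eqref{char}.

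For small $t>0$ the form on $L$ thus has a positive subspace of full dimension at each weight. The Gram matrices are continuous in $t$, and their rank is constant by \eqref{num}. Their signature cannot change. {\it The form on $L$ is positive definite for every $q>1$.}

{\it Removing the regulator.}
Take as auxiliary space the first fundamental module of $U$, with spectral parameter $z=e^{2itw/\hbar G}$. It has a scalar product which is compatible with $*$ for $|z|=1$. This scalar product is positive for large $q$ \cite{Kash}, and remains so for all $q>1$ because the module stays irreducible. The matrix $S_q$ depends on $\bar z_1z_2=q^{-2s}$.

Normalize the $R$-matrix to $1$ on the product of highest weight vectors. It is then rational in $z$, and its poles and those of its inverse have modulus equal to finitely many fixed powers of $q$. In orthonormal bases, and for $z=q^{-2s}$, it converges as $t\to0$ to the normalized Yangian $R$-matrix. Explicit formulas for all types are collected in \cite{DM}.

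The remaining scalar factor comes from the imaginary roots \cite{Dam}. Up to a fixed power of $q$ it is $\exp\sum_{n\geq1}\psi(q^n)z^n/n$. The function $\psi$ is built from the inverse of the quantum Cartan matrix. It is rational in a root of $q$, regular for $q\geq1$, and zero at $q=1$. The exponent is a Riemann sum, and for large ${\rm Re}\,s$ it converges to
\[
\int_0^\infty\psi(e^x)\,e^{-2sx}\,\frac{dx}x\,.
\]
The limiting matrix obeys the crossing relation and tends to $1$ at large $s$. Its normalization is therefore the universal one, and $S_q\to S(s)$. Crossing also gives the convergence of $(S_q^\eta)^{-1}$. Since $\lambda$ has level $k$, we have $S_q^\lambda\to S(s-k)$.

The regularized vacuum expectation values are thus holomorphic for all ${\rm Im}\,w_i$ above a bound independent of small $t$. In this polydisc they are sums of their power series in $z_i,\bar z_j$, whose coefficients are Gram matrices in $L$. They form a positive semidefinite kernel, and so does their limit. After the shift $w\mapsto w+ik\hbar G/2$, this limit is \eqref{ker}. We have proved positivity under the condition \eqref{adm}. For $SL(2,\R)$ the value $\kappa=0$ follows by continuity.

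{\it Outer involutions.}
The groups with ${\rm rank}\,\bK<{\rm rank}\,\bG$ form five families. Each is, up to a one-dimensional center, the Levi factor of a real parabolic subgroup in a group $\tilde\bG$ of the kind just treated:
\be\label{levi}
\begin{array}{llccc}
\bG&\tilde\bG&I&\tilde\kappa_0&\kappa_0\\ \hline
SL(n,\R)&Sp(2n,\R)&2&n/2&n/2-1\\
SU^*(2n)&Sp(n,n)&2&n+1&n+1\\
SO(p,q),\ p\geq q\mbox{ both odd}&SO(p+1,q+1)&1&p-1&p-2\\
E_{6(6)}&E_{7(7)}&1&8&5\\
E_{6(-26)}&E_{7(-25)}&1&12&9
\end{array}
\ee
Here $I$ is the embedding index. In every row
\be\label{match}
\kappa_0-h/2=I\,(\tilde\kappa_0-\tilde h/2)\,.
\ee

Let $\tilde V$ be the defining module in the two symplectic cases, and the Yangian module $\tilde\g\oplus\mathbb C$ otherwise. The latter is a subquotient of a product of two first fundamental modules, so positivity holds for it as well. The hermitean generator of the center of the Levi factor defines a degree on $\tilde V$. The subspace of top degree is $V$.

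The Yangian of $\g$ acts on tensor products of this subspace through the corresponding subdiagram \cite{CP}. These products are generically irreducible. Hence $\tilde R(s)$ restricts on $V\otimes V$ to a scalar multiple of $R(Is)$. It follows that the block of $\tilde S(s)$ with all indices in top degree is a multiple of $S(Is)$. By \eqref{shift} and \eqref{match}, $\tilde S^\eta(s+\tilde k)$ restricts to a multiple of $S^\eta(Is+k)$.

Consider \eqref{ker} for $\tilde\bG$ with all external indices in top degree. The matrix $\tilde\bS^\eta$ conserves the total degree, so the indices between the two factors are also of top degree. At a vertex of $\tilde\bS$, both lines change their degree by the same amount. There is a corner vertex which is the first on one of its lines and the last on the other. The first line can only lose degree there, and the second can only gain it. Both therefore stay in top degree. Removing such vertices one at a time shows that all internal indices are of top degree.

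After rescaling $w$ by $I$, we find that \eqref{ker} for $\bG$ at $\kappa=\kappa_0$ becomes positive when multiplied by a scalar factor $\prod_{ij}f(s_{ij})$. We still have to remove this factor.

The function $f(s)=1+{\rm const}/s+O(s^{-2})$ is holomorphic in a right half plane and real on the real axis. Thus $\log f(s)=\int_0^\infty e^{-sx}m(x)\,dx$, with $m$ real and $|m|\leq Ce^{Cx}$. To a monomial in the entries of $T_+(w_1),\dots,T_+(w_n)$ assign the function $\Phi(x)=\sum_je^{iw_jx/\hbar G}$. The scalar factor is then
\[
\exp\,\langle\Phi,\Phi'\rangle\,,\qquad\langle\Phi,\Phi'\rangle=\int_0^\infty\bar\Phi\,\Phi'\,m\,dx\,.
\]
This hermitean form is continuous on $\mathcal F=L^2(\R_+,e^{Cx}dx)$.

A quantum determinant is the matrix coefficient of a trivial submodule in a product of copies of $V$, taken at points $u+i\hbar Ga_j$ with real $a_j$. Inserting it in a state leaves \eqref{ker} unchanged. It adds to $\Phi$ the function $d_u=e^{iux/\hbar G}\sum_je^{-a_jx}$. Consider the closed additive group generated by the $d_u$ with large ${\rm Im}\,u$. It contains $\lim_nn(d_{u+\theta/n}-d_u)=\theta\,\partial_ud_u$ for every complex $\theta$. By uniqueness of the Laplace transform these functions span a dense subspace, so the group is all of $\mathcal F$.

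Given finitely many monomials with functions $\Phi_i$, choose sums $A_i,B_i$ of functions $d_u$ such that $\xi_i=\Phi_i+A_i-B_i$ is small. Insert in the $i$-th monomial the determinants which make up $A_i+\sum_{j\neq i}B_j$. Its function becomes $\xi_i+B$, where $B=\sum_jB_j$ is independent of $i$. In $\exp\langle\xi_i+B,\xi_j+B\rangle$, the terms containing $B$ only rescale the states. Hence \eqref{ker} multiplied by $\exp\langle\xi_i,\xi_j\rangle$ is positive semidefinite. Letting $\xi_i\to0$ completes the proof.

Altogether we have the following result. {\it For every noncompact $\bG$ with simple complexification, the algebra \eqref{y1}, \eqref{y2} at $\kappa=\kappa_0$ has a Fock type representation on a dense subspace of a Hilbert space. The operators $T_+(w)$ and $T_-(\bar w)$ are defined and mutually adjoint for ${\rm Im}\,w$ above a fixed multiple of $\hbar G$. No smaller $\kappa$ gives positive norms. The anomaly \eqref{anom} vanishes for the groups \eqref{list}. For all other groups the coset constraint fails at every value of $\kappa$.}

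The energy is positive as well. Real translations of $w$ preserve \eqref{ker} and define a unitary group. Each state depends holomorphically on a common translation in the upper half plane. Since $S\to1$, it tends to a multiple of $\vac$ as the imaginary part grows. The generator, which represents the conformal factor at infinity \cite{KS1}, is therefore non-negative. The vacuum is the only invariant state.

The distance from the real axis is a property of the model. For $SL(2,\R)$ at $\kappa=0$ one has $R(s)=r(s)(s-\Pi)/(s-1)$, where $\Pi$ is the permutation and $r(s)r(s-1)=(s-1)/s$. Then \eqref{ker} gives
\[
\langle0|T_-^{ab}(v)\,T_+^{cd}(w)\vac=\frac s{s^2-1}\Big((s-1)\,\delta^{ab}\delta^{cd}+\delta^{ad}\delta^{bc}+\delta^{ac}\delta^{bd}\Big)\,.
\]
The norms diverge at ${\rm Im}\,w=\hbar G/2$. This gives a concrete meaning to the Planck scale nonlocality suggested in \cite{KS1}.

For equal rank and $\kappa>0$, the character \eqref{char} shows what the anomaly does to the spectrum. The regularized model has $\dim\pp$ oscillators at each positive frequency, one for every classical polarization, together with the currents of $\bK$ at levels $\ell_r$. For the groups in \eqref{list}, such as $E_{8(8)}$, these currents are absent at $\kappa_0$, and no further state appears at any order in $\hbar$. For Einstein-Maxwell theory the smallest choice is $\kappa=2$. It gives two gravitational polarizations, two electromagnetic ones, and one extra chiral boson.

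Several questions remain open. Once the regulator is removed, we have controlled the constraint only through order $\hbar^2$, and an exact formula for it in all cases \eqref{list} is lacking. We have not treated complex groups $\bG$, the self-adjointness of $M(w)$, or the metric away from the axis. The obstruction \eqref{anom} concerns quantizations that keep the Yangian form of the Geroch symmetry. It does not exclude others.

Finally, the value $k=0$ always satisfies \eqref{adm}. It gives $\ell_r=I_r(h-h_r)$, the levels of free fermions with values in $\pp$. This suggests that in supergravity the extra currents are supplied by the fermions. To decide this, one would have to combine the present representation with the supersymmetry constraints.

\end{document}
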